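# A direct proof of the Führ–Koch classification of wavelet coorbit spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Führ and Koch proved that two admissible dilation groups have the same wavelet coorbit spaces exactly when their dual orbits agree and the transition map between the groups is a quasi-isometry. Their proof relies on the embedding theory of decomposition spaces. We give a short proof from the definitions, for all exponents $0<p,q\le\infty$, by showing that both properties are equivalent to the relative compactness of one explicit set of matrices. It follows that generalized shearlet dilation groups are coorbit equivalent only if they are equal, which corrects the earlier classification of these groups.

## 1. The theorem

The affine group $\mathbb R^d\rtimes \mathrm{GL}(d,\mathbb R)$, with product $(x,h)(y,k)=(x+hy,hk)$, acts unitarily on $L^2(\mathbb R^d)$ by
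$$\pi(x,h)f(y)=|\det h|^{-1/2}f(h^{-1}(y-x)).$$
A closed subgroup $H\le \mathrm{GL}(d,\mathbb R)$ is *admissible* if some $\xi\in\mathbb R^d$ has an open orbit $\mathcal O=H^{-T}\xi$ of full measure and a compact stabilizer. We write
$$\rho(h)=h^{-T}\xi,\qquad d\mu(h)=|\det h|^{-1}dh,\qquad G=\mathbb R^d\rtimes H,$$
where $dh$ is left Haar measure. The identity component of $H$ is $H^0$.

Fix $\psi\ne0$ with $\widehat\psi\in C_c^\infty(\mathcal O)$, and a compact unit neighbourhood $U\subset G$. For $f\in L^2(\mathbb R^d)$ and $0<p,q\le\infty$, put
$$Mf(g)=\sup_{u\in U}|\langle f,\pi(gu)\psi\rangle|,\qquad m(h)=\|Mf(\cdot,h)\|_{L^p(\mathbb R^d)},\qquad \|f\|_H=\|m\|_{L^q(\mu)}.$$
This is the quasi-norm of the coorbit space $\mathrm{Co}(L^{p,q}(G))$, with a standard choice of wavelet [F, V1].

Let $H_1,H_2$ be admissible, and index all associated objects accordingly. As in [FK, Definition 2.16], the groups are *coorbit equivalent* if, for every $0<p,q\le\infty$, we have $\|f\|_{H_1}\asymp\|f\|_{H_2}$ on $L^2(\mathbb R^d)$. Infinite values are allowed.

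A map between metric spaces is a *quasi-isometry* if it satisfies
$$C^{-1}\delta(x,y)-C\le\delta(\phi x,\phi y)\le C\delta(x,y)+C$$
and every point lies within distance $C$ of its image. It is *coarse* if preimages of bounded sets are bounded and, for each $R$, there is $S$ such that $\delta(x,y)\le R$ implies $\delta(\phi x,\phi y)\le S$. A *coarse equivalence* is a coarse map that has a coarse map as an inverse up to bounded distance. Metrics may take the value $\infty$.

Call $h_1\in H_1$ and $h_2\in H_2$ *matched*, written $h_1\sim h_2$, if $\rho_1(h_1)=\rho_2(h_2)$. Set
$$\mathcal A=\{h_1^{-1}h_2:\ h_1\sim h_2\}.$$

**Theorem 1.** *Let $H_1,H_2$ be admissible, with the stabilizer of $\xi_i$ contained in $H_i^0$. Let $W_i\subset H_i^0$ be relatively compact symmetric unit neighbourhoods, with word metrics*
$$\delta_i(g,h)=\inf\{n\ge0:g^{-1}h\in W_i^n\}.$$
*Let $\sigma:\mathcal O_2\to H_2$ be any right inverse of $\rho_2$. The following are equivalent.*

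- **(i)** *$H_1$ and $H_2$ are coorbit equivalent.*
- **(ii)** *$\mathcal O_1=\mathcal O_2$, and $\phi=\sigma\circ\rho_1:(H_1,\delta_1)\to(H_2,\delta_2)$ is a coarse equivalence.*
- **(iii)** *$\mathcal O_1=\mathcal O_2$, and $\phi$ is a quasi-isometry.*
- **(B)** *$\mathcal A$ is relatively compact in $\mathrm{GL}(d,\mathbb R)$, that is, $\sup_{a\in\mathcal A}(\|a\|+\|a^{-1}\|)<\infty$.*

*The equivalence of (i) and (B) does not require the stabilizers to lie in $H_i^0$.*

### Previous work

The equivalence of (i), (ii) and (iii) is the main theorem of Führ and Koch [FK, Theorem 4.17]. Their proof has four stages.

1. Coorbit spaces are identified with decomposition spaces built from coverings of the orbits [FV, V1].
2. Voigtlaender's embedding and rigidity theorems [V2] show that these spaces agree exactly when the orbits agree and the coverings are weakly equivalent.
3. Weak equivalence is expressed through the chain metrics of Feichtinger and Gröbner [FK, Theorem 3.22].
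4. The orbit maps are shown to be quasi-isometries for these chain metrics [FK, Theorem 4.16].

The extension to reducible representations by Führ, van Velthoven and Voigtlaender [FvVV] follows the same route, and the applications in [FR, AFJ] build on it. I know of no earlier proof that avoids stages 1 and 2.

### What is new

Condition (B) replaces all four stages. The proof uses no coverings, partitions of unity, decomposition spaces or chain metrics, and no lemma of [FK]. In place of the rigidity theorem, we test the norm equivalence on single wavelets and apply the inequality $\|u\|_1^2\le\|u\|_\infty\|u\|_{1/2}$.

Two ingredients have clear precedents. Condition (B) is analogous to Bownik's criterion $\sup_k\|A^{-k}B^{\lfloor\varepsilon k\rfloor}\|<\infty$ for the equivalence of expansive matrices [Bo, Section 10]; see also [CF]. Step 2 below is the change-of-wavelet argument of Feichtinger and Gröchenig [FG], applied across two groups.

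Sections 2 and 3 contain the entire proof of Theorem 1. Sections 4 and 5 are supplements.

## 2. Preliminaries

We use three textbook facts about an admissible group.

- **(F1)** The orbit map $\rho:H\to\mathcal O$ is open and proper. It identifies $\mathcal O$ with the quotient of $H$ by a compact subgroup.
- **(F2)** With a suitable normalization of Haar measure, $\rho$ maps $\mu$ to Lebesgue measure on $\mathcal O$. Indeed, both measures scale by $|\det h|^{-1}$ under $E\mapsto h^{-T}E$. A relatively invariant Radon measure on a homogeneous space is determined by its multiplier up to a constant.
- **(F3)** The wavelet inversion formula holds. For $f,\theta\in L^2$, with left Haar measure $dz=dy\,d\mu(k)$ on $G$,
$$\langle f,\theta\rangle=c_\psi\int_G\langle f,\pi(z)\psi\rangle\langle\pi(z)\psi,\theta\rangle\,dz .$$

Three properties of $\|\cdot\|_H$ follow directly from its definition.

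First, changing $U$ gives an equivalent quasi-norm. Any compact set is covered by finitely many sets $z_jU$, and right translation by $z_j$ multiplies the $L^{p,q}$ quasi-norm by a constant.

Second, $Mf$ is continuous, so $m$ is lower semicontinuous (by Fatou's lemma if $p<\infty$). For $q=\infty$ we therefore have $\|f\|_H=\sup_h m(h)$.

Third, a change of variables gives
$$\|\pi(0,h)f\|_H=|\det h|^{1/p-1/q}\|f\|_H\qquad(h\in H).\tag{1}$$

Now consider two groups. For arbitrary $h_i,l_i\in H_i$ and $a=h_1^{-1}h_2$, the definition of matching reads
$$h_1l_1\sim h_2l_2\iff a^T\rho_1(l_1)=\rho_2(l_2).\tag{2}$$
We compare the groups through one function on the affine group:
$$\kappa(x,a)=\langle\pi(x,a)\psi_2,\psi_1\rangle=|\det a|^{1/2}\int e^{-2\pi i x\cdot\eta}\,\widehat\psi_2(a^T\eta)\,\overline{\widehat\psi_1(\eta)}\,d\eta.\tag{3}$$
Let $L_i=\rho_i^{-1}(\operatorname{supp}\widehat\psi_i)$, which is compact by (F1).

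**Lemma 2.**

- (a) *If $h_i\in H_i$ and $\kappa(x,h_1^{-1}h_2)\ne0$, then $h_1^{-1}h_2\in L_1\mathcal A L_2^{-1}$.*
- (b) *For every $N$, $|\kappa(x,a)|\le C_N(1+|x|)^{-N}$, uniformly for $a$ in a compact subset of $\mathrm{GL}(d,\mathbb R)$.*
- (c) *If $a$ has singular values $s_1,\dots,s_d$, then $|\kappa(x,a)|\le C\prod_j\min(s_j,s_j^{-1})^{1/2}$.*

*Proof.* (a) Put $a=h_1^{-1}h_2$. Where the integrand in (3) is nonzero, $\eta=\rho_1(l_1)$ and $a^T\eta=\rho_2(l_2)$ with $l_i\in L_i$. By (2), $l_1^{-1}al_2\in\mathcal A$.

(b) Integrate by parts in (3).

(c) Let both Fourier supports lie in the ball $|\eta|\le R$. In an orthonormal eigenbasis of $aa^T$, the bounded integrand in (3) is supported in the box $|\eta_j|\le R\min(1,s_j^{-1})$. Multiply the volume of this box by $|\det a|^{1/2}=\prod_j s_j^{1/2}$. ∎

When the two groups and base points coincide, $\mathcal A$ is the compact stabilizer. Parts (a) and (b) then show that $M\psi(x,h)$ is compactly supported in $h$ and rapidly decreasing in $x$. Thus $\|\psi\|_H<\infty$ for all $p,q$.

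## 3. Proof of Theorem 1

Interchanging the groups replaces $\mathcal A$ by $\mathcal A^{-1}$, so (B) is symmetric. Steps 1–3 do not use the assumption that the stabilizers lie in $H_i^0$.

### Step 1. (B) implies $\mathcal O_1=\mathcal O_2$

Let $\eta\in\mathcal O_1$. Since $\mathcal O_1\cap\mathcal O_2$ is dense, there are matched pairs $h_n\sim g_n$ with $\rho_1(h_n)\to\eta$. By (F1), the $h_n$ lie in a compact set. By (B), a subsequence of $g_n\in h_n\mathcal A$ converges in $\mathrm{GL}(d,\mathbb R)$. Its limit $g$ lies in the closed group $H_2$, so $\eta=\rho_2(g)\in\mathcal O_2$. The other inclusion is symmetric.

### Step 2. (B) implies (i)

Let $h_1\sim h_2$, $a=h_1^{-1}h_2$ and $u=(v,l)\in U_1$. Apply (F3) on $G_2$ and substitute $z=(x,h_2)(y,k)$:
$$\langle f,\pi((x,h_1)u)\psi_1\rangle
=c\int_{H_2}\int_{\mathbb R^d}\langle f,\pi((x,h_2)(y,k))\psi_2\rangle\;\kappa\big(l^{-1}(ay-v),\,l^{-1}ak\big)\,dy\,d\mu(k).$$
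Here $l^{-1}ak=(h_1l)^{-1}(h_2k)$. By Lemma 2(a), the kernel vanishes unless $k\in\mathcal A^{-1}lL_1\mathcal AL_2^{-1}$. By (B), this confines $k$ to a compact set $L\subset H_2$ independent of $h_1,h_2,u$. On that set Lemma 2(b) bounds the kernel by $C_N(1+|y|)^{-N}$, again uniformly.

Enlarge $U_2$ to contain $[0,1]^d\times L$. For $n\in\mathbb Z^d$, $y\in n+[0,1]^d$ and $k\in L$, we have
$$(x,h_2)(y,k)\in(x+h_2n,h_2)U_2.$$
Splitting the $y$-integral into these cubes gives
$$M_1f(x,h_1)\le C_N\sum_{n\in\mathbb Z^d}(1+|n|)^{-N}M_2f(x+h_2n,h_2).$$
Put $r=\min(1,p)$ and take $N>d/r$. Since $\|\cdot\|_p^r$ is subadditive and translation invariant,
$$m_1(h_1)\le C\,m_2(h_2)\quad\text{whenever }h_1\sim h_2.$$

For $t>0$, let $E$ be the open set $\{m_1>Ct\}$. The last inequality says that $\rho_2^{-1}(\rho_1(E))\subset\{m_2>t\}$. By (F2),
$$\mu_1\{m_1>Ct\}\le|\rho_1(E)|\le\mu_2\{m_2>t\}.$$
Hence $\|f\|_{H_1}\le C\|f\|_{H_2}$ for every $0<q\le\infty$. The reverse inequality is symmetric.

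Applied to a single group, this step also proves that $\|\cdot\|_H$ is independent of $\psi$ up to equivalence.

### Step 3. (i) implies (B)

Choose the wavelets with $\widehat\psi_i(\xi_i)=1$, and take $(p,q)=(\tfrac12,\infty)$. Let $h_1\sim h_2$, and put
$$a=h_1^{-1}h_2,\qquad u=\kappa(\cdot,a),\qquad f_i=\pi(0,h_i)\psi_i.$$
By (1) and (i), both coorbit quasi-norms of $f_i$ are at most $C|\det h_i|^2$. Moreover,
$$|\langle f_1,\pi(x,h_2)\psi_2\rangle|=|u(h_1^{-1}x)|=|\langle f_2,\pi(-x,h_1)\psi_1\rangle|.$$
Taking $L^{1/2}$ quasi-norms in $x$ gives
$$|\det h_1|^2\,\|u\|_{1/2}\le\min\big(\|f_1\|_{H_2},\|f_2\|_{H_1}\big)\le C|\det h_1|\,|\det h_2|.$$
Thus $\|u\|_{1/2}\le C|\det a|$.

By (2), $a^T\xi_1=\xi_2$. So by (3), the inverse Fourier transform of $u$ takes the value $|\det a|^{1/2}$ at $\xi_1$. Consequently
$$|\det a|\le\|u\|_1^2\le\|u\|_\infty\|u\|_{1/2}\le C|\det a|\,\|u\|_\infty .$$
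Hence $\|u\|_\infty\ge1/C$, and Lemma 2(c) gives
$$\prod_j\min(s_j,s_j^{-1})\ge c>0,$$
with $c$ independent of $a\in\mathcal A$. Every factor is at most $1$, so all singular values of $a$ lie in $[c,1/c]$. This is (B).

### Step 4. (B) implies (ii) and (iii)

By Step 1 the orbits agree, so every element of either group has a match.

The images under $\rho_i$ of the cosets of $H_i^0$ are open and connected. They are disjoint because $H_i^0$ contains the stabilizer. Hence they are the components of the common orbit. Also, every compact subset of $H_i^0$ lies in some $W_i^n$, since the interiors of these sets increase to $H_i^0$.

Let $g_1\sim g_2$ and $h_1\sim h_2$, and suppose $\delta_1(g_1,h_1)\le1$. The two orbit points lie in the same component, so $g_2^{-1}h_2\in H_2^0$. Furthermore,
$$g_2^{-1}h_2=(g_1^{-1}g_2)^{-1}(g_1^{-1}h_1)(h_1^{-1}h_2)\in\mathcal A^{-1}W_1\mathcal A.$$
By (B), $\delta_2(g_2,h_2)\le n$ for a fixed $n$.

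For general matched pairs with $\delta_1(g_1,h_1)<\infty$, apply this along a shortest word from $g_1$ to $h_1$, choosing a match for each intermediate element. Together with symmetry, this gives an $n$ such that, for all matched pairs,
$$\delta_2(g_2,h_2)\le n\,\delta_1(g_1,h_1)+n,\qquad \delta_1(g_1,h_1)\le n\,\delta_2(g_2,h_2)+n.\tag{4}$$

We have $g\sim\phi(g)$. Choose $\phi':H_2\to H_1$ with $\phi'(h)\sim h$. By (4), both maps satisfy the quasi-isometry inequalities, and hence are coarse. Also by (4), $\phi\phi'$ and $\phi'\phi$ are within distance $n$ of the identity maps. This proves (ii) and (iii).

### Step 5. Each of (ii) and (iii) implies (B)

Under either hypothesis, a bound on one of $\delta_1(g,h)$ and $\delta_2(\phi g,\phi h)$ gives a bound on the other. For (ii), this uses both $\phi$ and its coarse inverse.

Any match of $h\in H_1$ differs from $\phi(h)$ by a right factor in the stabilizer of $\xi_2$, a compact subset of $H_2^0$. It is therefore at uniformly bounded distance from $\phi(h)$. So there is $n$ such that, whenever $g_1\sim g_2$ and $h_1\sim h_2$,
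$$\delta_1(g_1,h_1)\le1\ \Longrightarrow\ \delta_2(g_2,h_2)\le n,$$
and the same holds with the indices interchanged.

Let $h_1\sim h_2$ and $a=h_1^{-1}h_2$. For each $w\in W_1$, the element $h_1w$ has a match, which must have the form $h_2v$ with $v\in W_2^n$. By (2),
$$a^T\rho_1(W_1)\subset\rho_2(W_2^n).$$
The set $\rho_1(W_1)$ contains a ball by (F1), and the right side is a fixed bounded set. This bounds $\|a\|$ uniformly. Interchanging the groups bounds $\|a^{-1}\|$. Theorem 1 is proved. ∎

## 4. Shearlet groups

We recall the structure of a generalized shearlet dilation group from [ADDDF, Definition 1, Lemmas 5–6, Propositions 7 and 11]. It is an admissible group $H=\pm\exp(\mathbb RY)S$ with orbit $\mathbb R^*\times\mathbb R^{d-1}$. The matrix $Y$ is diagonal with first entry $1$. The subgroup $S$ is abelian and consists of the unipotent matrices
$$s(t)=I+\sum_{j=2}^dt_jX_j,\qquad t\in\mathbb R^{d-1},$$
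for fixed matrices $X_j$, where $s(t)$ has first row $(1,t)$.

**Corollary 3.** *Two generalized shearlet dilation groups are coorbit equivalent if and only if they are equal.*

*Proof.* Take $\xi_1=\xi_2=e_1$. Then $g_1^{-1}\sim g_2^{-1}$ means that $g_1$ and $g_2$ have the same first row. Thus $\mathcal A$ contains all the matrices
$$\exp(r(Y_1-Y_2))\quad(r\in\mathbb R),\qquad s_1(t)s_2(t)^{-1}\quad(t\in\mathbb R^{d-1}).$$
Under (B), boundedness of the first family forces $Y_1=Y_2$. The second family is polynomial in $t$ because $s_2(t)$ is unipotent. Being bounded, it equals its value $I$ at $t=0$. Hence $S_1=S_2$. The converse is trivial. ∎

Theorem 5.9 of [FK], in the arXiv version, states that coorbit equivalence holds exactly when $Y_1=Y_2$ and $S_2=C^{-1}S_1C$ for some $C$ whose conjugation action on $S_1$ commutes with that of $\exp(\mathbb RY_1)$. Corollary 3 proves the necessity, with $C=I$. The sufficiency is false.

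Indeed, the example in [FK, Section 6.3] has $Y_1=Y_2=I$ and
$$s_1(t)=\begin{pmatrix}1&t_2&t_3&t_4\\0&1&t_2&t_3\\0&0&1&t_2\\0&0&0&1\end{pmatrix},\qquad s_2(t)=s_1(t)-2t_2E_{24},$$
where $E_{jk}$ denotes a matrix unit. These groups are conjugate by $C=I+E_{23}$. But $s_1(t)s_2(t)^{-1}=I+2t_2E_{24}$ is unbounded, so (B) fails.

One can also check directly that (iii) fails. For $h=s_1(\tau,0,0)^{-1}$ and the fixed element $w=s_1(1,0,0)^{-1}$,
$$\phi(h)^{-1}\phi(hw)=s_2(1,0,2\tau)^{-1},$$
which is unbounded in $\tau$. The sufficiency argument in [FK] identifies $\phi|_{S_1}$ with conjugation by $C$. That identification fails when the conjugation does not preserve first rows.

## 5. One pair of exponents suffices

Step 3 used the exponents $(\frac12,\infty)$, as the definition of coorbit equivalence allows. Voigtlaender's rigidity theorem [V2] implies that any pair other than $(2,2)$ suffices; see also [FK, Theorem 2.18]. This is not needed for Theorem 1, but (B) gives a short proof of it too. The modulated and translated bumps with random signs are borrowed from [V2].

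**Proposition 4.** *If $\|\cdot\|_{H_1}\asymp\|\cdot\|_{H_2}$ for one pair $(p,q)\ne(2,2)$, then (B) holds.*

*Proof.* Choose closed balls $K_i\subset\mathcal O_i$ centred at $\xi_i$, and wavelets with $\widehat\psi_i=1$ on $K_i$. There are compact sets $E_i\subset H_i$ such that, for $h\in H_i$ and Schwartz $f$ with $\operatorname{supp}\widehat f\subset h^{-T}K_i$,
$$M_if(\cdot,k)=0\ \text{ for }k\notin hE_i,\qquad \|f\|_{H_i}\asymp|\det h|^{1/2-1/q}\|f\|_p.\tag{5}$$

To see this, reduce to $h=I$ by (1). The support claim follows from (F1). For $k$ near $I$,
$$M_if(x,k)\ge|\langle f,\pi(x,I)\psi_i\rangle|=|f(x)|,$$
which gives the lower bound. For $k\in E_i$, the decay of $\psi_i$ gives
$$M_if(x,k)\le C_N\sum_{n\in\mathbb Z^d}(1+|n|)^{-N}f^*(x+n),\qquad f^*(x)=\sup_{y\in[0,1]^d}|f(x+y)|.$$
The upper bound follows from the classical inequality $\|f^*\|_p\le C\|f\|_p$, valid for $0<p\le\infty$ and Fourier support in a fixed compact set [T, Section 1.4.1].

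Suppose (B) fails. By symmetry, assume there are $h_n\sim g_n$ such that $a_n=h_n^{-1}g_n$ satisfies $\|a_n\|\to\infty$. After passing to a subsequence, choose unit vectors $v_n\to v$ with $a_n^{-T}v_n\to0$.

A point $\eta$ lies in $\mathcal O_2$ exactly when its orbit is open, that is, when the vectors $X^T\eta$, $X\in\operatorname{Lie}(H_2)$, span $\mathbb R^d$. Some determinant of $d$ such vectors is nonzero at $\xi_2$, and it is polynomial in $\eta$. Hence all but finitely many points of the line $\xi_2+\mathbb Rv$ lie in $\mathcal O_2$.

Given $J$, we can therefore choose points $\xi_2+t_jv=\rho_2(k_j)$, $1\le j\le J$, so far apart that the sets $k_jE_2$ are disjoint. Put $\zeta_j=g_n^{-T}(\xi_2+t_jv_n)$. As $n\to\infty$,
$$h_n^T\zeta_j\to\xi_1,\qquad (g_nk_j)^T\zeta_j\to\xi_2.$$
Fix $n$ so large that each $\zeta_j$ is interior to $h_n^{-T}K_1\cap(g_nk_j)^{-T}K_2$. Choose $\gamma\ne0$ with $\widehat\gamma\ge0$ smooth and supported sufficiently near $0$. Then
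$$f_j(x)=\varepsilon_je^{2\pi i\zeta_j\cdot x}\gamma(x-x_j)$$
has Fourier support in that intersection, for any signs $\varepsilon_j$ and points $x_j$.

By (5), the functions $M_2f_j$ have disjoint supports in the dilation variable. With $w=|\det h_n|^{1/2-1/q}$, the hypothesis and (5) give
$$w\Big\|\sum_j f_j\Big\|_p\asymp\Big\|\sum_j f_j\Big\|_{H_2}=\big\|(\|f_j\|_{H_2})_j\big\|_{\ell^q}\asymp wJ^{1/q}\|\gamma\|_p.$$
The constants are independent of $J$ and of all subsequent choices.

Moving the $x_j$ far apart gives $J^{1/p}\asymp J^{1/q}$, so $p=q$. Now take all $x_j=0$. If $p<\infty$, Khintchine's inequality $\mathbb E|\sum\varepsilon_jc_j|^p\asymp(\sum|c_j|^2)^{p/2}$ gives $J^{1/2}\asymp J^{1/q}$, so $(p,q)=(2,2)$. If $p=\infty$, taking all $\varepsilon_j=1$ and evaluating at $0$ gives $J\asymp1$. Both are contradictions. ∎
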